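# Van der Waerden without Szemerédi: large sets that are not sets of recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kříž constructed a set of topological recurrence that is not a set of measurable recurrence. We prove the analogue for multiple recurrence of all orders. There is a set $S\subseteq\mathbb N$ such that van der Waerden's theorem, and its polynomial and multidimensional extensions, hold with the difference restricted to any translate of $S$, although $S$ misses $A-A$ for a set $A$ of density almost $1/2$. For $k$-term progressions we obtain the optimal density $1-1/k-\varepsilon$. This answers a question of Alweiss and Farhangi. We also treat all countably infinite abelian groups, and construct a scattering system that is not strongly scattering.

## 1. Introduction

A set $S\subseteq\mathbb N$ is *$(r,k)$-large* if every $r$-coloring of $\mathbb N$ has a monochromatic $k$-term arithmetic progression with difference in $S$. It is *large* [BGL], or a *set of multiple topological recurrence* [HKM], if this holds for all $r$ and $k$.

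Following [AF], $S$ is *$(\delta,k)$-Szemerédi-large* if every set of upper density at least $\delta$ contains a $k$-term progression with difference in $S$. It is *$\delta$-Szemerédi-large* if this holds for all $k$. It is *intersective*, or a *set of measurable recurrence*, if it is $(\delta,2)$-Szemerédi-large for all $\delta>0$.

Density statements imply coloring statements. We ask whether the restricted van der Waerden theorem for $S$ implies any nontrivial density theorem for $S$.

### Previous results

For two-point configurations the question was raised by Bergelson, Furstenberg and Ruzsa.

* Kříž [K] constructed a set that is $(r,2)$-large for every $r$ but is not intersective. Forrest [F] gave an analogue in $\bigoplus_{\mathbb N}\mathbb Z/2$.
* In $\bigoplus_{\mathbb N}\mathbb Z/2$, Griesmer [G1] found an example all of whose translates are sets of topological recurrence.
* In $\mathbb Z$, Griesmer found a Bohr dense non-intersective set [G2], and examples of Kříž's type inside the difference set of any infinite set [G3].
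* Liu, Wu, Yang and Zhang [LWYZ] extended the underlying chromatic estimate to odd characteristic, and announced Kříž's theorem for every countably infinite abelian group.

These results concern single recurrence. To our knowledge, it was not known whether a set that is $(r,3)$-large for all $r$ must be intersective.

For long progressions, Alweiss and Farhangi proved that the two-color property and $\delta$-Szemerédi-largeness each imply nil-Bohr recurrence. They left the following question open [AF, §1].

> For every $r\ge2$, is there $\delta(r)\in(0,1)$, independent of $k$, such that $(r,k)$-largeness implies $(\delta(r),k)$-Szemerédi-largeness for every $k\ge 2$?

### New results

**Theorem 1.** There is a set $S\subseteq\mathbb N$ with the following two properties.

**(a)** Let $q\in\mathbb Z[t]$ be nonconstant with positive leading coefficient, and let $p_1,\dots,p_k\in\mathbb Z[t]^\ell$ satisfy $p_i(0)=0$. For every finite coloring of $\mathbb Z^\ell$ there are infinitely many $n\in\mathbb N$ such that $q(n)\in S$ and
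$$\{x,\ x+p_1(n),\ \dots,\ x+p_k(n)\}$$
is monochromatic for some $x\in\mathbb Z^\ell$.

**(b)** For every $k\ge2$ and $\varepsilon>0$ there is $A\subseteq\mathbb N$, of natural density greater than $1-1/k-\varepsilon$, such that only finitely many elements of $S$ are differences of $k$-term progressions in $A$.

The constant is optimal. If $A$ has upper density greater than $1-1/k$, then $A\cap(A-d)\cap\dots\cap(A-(k-1)d)\neq\varnothing$ for every $d$.

**Corollary 2.**

1. For every $k\ge2$ and $\delta<1-1/k$ there is a set that is not $(\delta,k)$-Szemerédi-large, although all its translates are large. In particular, a large set need not be intersective, and the question of Alweiss and Farhangi has a negative answer for every $r$.
2. There is a large set that is not $\delta$-Szemerédi-large for any $\delta<1$.

*Proof.* Taking $q(n)=n-h$ and $p_i(n)=in$ in (a) shows that $(S+h)\cap\mathbb N$ is large. Here a coloring of $\mathbb N$ is handled by passing to a pointwise limit of its shifts, which is a coloring of $\mathbb Z$. Property (a) survives the deletion of finitely many elements of $S$, so (b) gives the first assertion.

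For the second, choose $k$ and $A$ in (b) with density $d(A)>\delta$. Choose a prime $p\ge k$ that exceeds all the exceptional differences and satisfies $d(A)-1/p>\delta$. Then $A\setminus p\mathbb N$ has no $p$-term progression with difference in $S$. ∎

A map $p:G\to\Gamma$ between abelian groups is *polynomial of degree at most $D$* if $\partial_{h_0}\cdots\partial_{h_D}p=0$ for all $h_0,\dots,h_D\in G$, where $\partial_hp(g)=p(g+h)-p(g)$.

**Theorem 3.** Every countably infinite abelian group $G$ has a subset $S$ with the following properties.

1. There are a probability-preserving action $\sigma$ of $G$ and a set $D$ of positive measure such that $D\cap\sigma^{-s}D=\varnothing$ for all $s\in S$.
2. Let $\Gamma$ be a finitely colored abelian group, and let $p_1,\dots,p_k:G\to\Gamma$ be polynomial maps vanishing at $0$. Every translate of $S$ contains infinitely many $g$ for which some set $\{x,x+p_1(g),\dots,x+p_k(g)\}$ is monochromatic.

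By a *system* we mean a homeomorphism of a compact metric space. A system is *scattering* if its product with every minimal system is transitive [BHM]. It is *strongly scattering* if its product with every transitive system carrying an invariant probability measure of full support is transitive (see [HY]). We know of no earlier example separating these notions.

**Theorem 4.** There is a scattering system that is not strongly scattering.

As by-products, Theorem 3 answers [G1, Question 2.2(iii)] in every group, and Theorem 1 with $q(n)=n^3$ and $p_i(n)=in^3$ gives a large non-intersective set of cubes, answering [G1, Question 3.6(i)].

### Method

The starting point is the key idea of [G1], which builds on Kříž's example and Ruzsa's niveau sets. Hamming balls around arbitrary centers are recurrent for colorings, for topological reasons. On the other hand, an iterated majority vote with a safety margin is insensitive to small Hamming errors.

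We use this idea to construct a topology on $G$ in which every nonempty open set is a set of topological recurrence, while some nonempty open set is not a set of measurable recurrence. The main new observation is that, in any such topology, single recurrence implies polynomial multiple recurrence (Theorem 6). The proof is color focusing, with a graph of large chromatic number in place of the pigeonhole principle.

Apart from standard tools (the central limit theorem, Weyl's equidistribution theorem and basic ergodic theory), we use the following result.

**Dold's theorem** [D]. If $p$ is prime and $\mathbb Z/p$ acts freely and orthogonally on spheres $S^a$ and $S^b$ with $a>b$, then there is no continuous equivariant map $S^a\to S^b$.

## 2. From single to multiple recurrence

Let $G$ be an abelian group. A set $V\subseteq G$ is *$r$-recurrent* if every $r$-coloring of $G$ has points $x,y$ of the same color with $y-x\in V$. It is *recurrent* if this holds for all $r$. The image of an $r$-recurrent set under a homomorphism is $r$-recurrent, as one sees by pulling back colorings.

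A topology on $G$ is *invariant* if all translations are homeomorphisms. An invariant topology is *chromatic* if every nonempty open set is recurrent. We assume no separation axiom, and addition need not be jointly continuous.

For $a_1,\dots,a_m\in G$ write $a(i,j]=a_{i+1}+\dots+a_j$, with $a(i,i]=0$. Call this sequence an *$(r,V)$-chain* if every $r$-coloring of $\{0,\dots,m\}$ has indices $i<j$ of the same color with $a(i,j]\in V$.

**Lemma 5.**

1. If $V$ is $r^2$-recurrent, there is an $(r,V)$-chain. If there is an $(r,V)$-chain, then $V$ is $r$-recurrent.
2. Suppose $V$ is open and $R$ is dense in an invariant topology. Any specified entry of an $(r,V)$-chain can be replaced by an element of $R$, leaving the other entries unchanged, so that the result is an $(r,V)$-chain.

*Proof.* (1) If $0\in V$, take $m=r$ and all $a_i=0$. Otherwise, compactness gives distinct points $x_0,\dots,x_m$ such that every $r^2$-coloring of them has a monochromatic pair with difference in $V$.

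Define two graphs on $\{0,\dots,m\}$. Join $i<j$ in the first if $x_j-x_i\in V$, and in the second if $x_i-x_j\in V$. They cannot both have proper $r$-colorings, since the product coloring would contradict the choice of the points. Reversing the order if necessary, assume the first has none. Then $a_j=x_j-x_{j-1}$ defines a chain.

Conversely, given a chain and an $r$-coloring of $G$, give $j$ the color of $a(0,j]$.

(2) Each sum involving the specified entry is a translate of that entry. The finitely many such sums that lie in $V$ therefore remain in $V$ when the entry varies in some nonempty open set. This open set meets $R$. ∎

We recall the usual correspondence between colorings and minimal actions. Given a coloring $\chi\in\{1,\dots,r\}^\Gamma$, take a minimal subset $X$ of its orbit closure under the shift action $T$, and a nonempty set of the form $U=\{x\in X:x(0)=i\}$. Every finite pattern in a point of $X$ occurs in $\chi$. Hence
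$$U\cap T^{-\gamma_1}U\cap\dots\cap T^{-\gamma_k}U\ne\varnothing\ \Longrightarrow\ \chi\text{ is constant on a translate of }\{0,\gamma_1,\dots,\gamma_k\}.\tag{1}$$

**Theorem 6.** Let $G$ have a chromatic topology, and let $P\subseteq G$ be dense and closed under addition. Let $T$ be a minimal action of an abelian group $\Gamma$ on a compact Hausdorff space $X$. For every finite family $\mathcal P$ of polynomial maps $G\to\Gamma$ vanishing at $0$, and every nonempty open $U\subseteq X$, the set
$$R(\mathcal P,U)=\Big\{g\in P:\ U\cap\bigcap_{p\in\mathcal P}T^{-p(g)}U\ne\varnothing\Big\}$$
is dense in $G$.

Consequently, for every finite coloring of $\Gamma$, the set of $g\in P$ for which some translate of $\{0\}\cup\{p(g):p\in\mathcal P\}$ is monochromatic is dense in $G$.

*Proof.* The last assertion follows from (1). For the first, we adapt the color-focusing argument of [BPT] and the PET induction of [BL]. We discard the zero map from all families.

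*The induction scheme.* Let $\Pi_D$ be the group of polynomial maps of degree at most $D$ that vanish at $0$. Thus $\Pi_0=\{0\}$. The *leading part* of a map of degree $D\ge1$ is its class in $\Pi_D/\Pi_{D-1}$. Let $w_D$ be the number of distinct leading parts among the members of $\mathcal P$ of degree $D$, and call $(w_1,w_2,\dots)$ the *weight* of $\mathcal P$. Compare weights at the largest index where they differ. This is a well-ordering.

Suppose $\mathcal P\neq\varnothing$, and let $p_0\in\mathcal P$ have the least degree, say $e$. For a finite set $E\subseteq G$, let $\mathcal P_E$ consist of the nonzero maps among
$$g\longmapsto p(s+g)-p(s)-p_0(g)\qquad(p\in\mathcal P,\ s\in E).$$
The map $p(s+\cdot)-p(s)$ has the same leading part as $p$. Subtracting $p_0$ leaves leading parts of degree greater than $e$ unchanged. In degree $e$ it translates all leading parts and turns exactly one into zero. Hence $\mathcal P_E$ has smaller weight than $\mathcal P$.

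We induct on the weight, for all $U$ simultaneously. The base case is $R(\varnothing,U)=P$.

*The inductive step.* Let $V\subseteq G$ be nonempty and open. By minimality, $X$ is covered by finitely many translates $U_1,\dots,U_r$ of $U$. Choose an $(r,V)$-chain $a_1,\dots,a_m$.

We will replace $a_1,a_2,\dots,a_m$ in turn by elements of $P$, keeping the chain property. At the same time we will choose colors $c(j)\in\{1,\dots,r\}$ and nonempty open sets $W_j\subseteq U_{c(j)}$ such that
$$T^{p(a(i,j])}W_j\subseteq W_i\qquad(0\le i\le j,\ p\in\mathcal P).\tag{2}$$
The case $i=j$ is automatic. Start with $W_0=U_1$ and $c(0)=1$.

At step $j\ge1$, put $s_i=a(i,j-1]$ for $0\le i<j$, and $E=\{s_0,\dots,s_{j-1}\}$. These sums involve only entries that have already been fixed. By induction, $R(\mathcal P_E,W_{j-1})$ is dense. Use Lemma 5(2) to move $a_j$ into this set. Then
$$W'=W_{j-1}\cap\bigcap_{p'\in\mathcal P_E}T^{-p'(a_j)}W_{j-1}$$
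is nonempty and open. Choose $c(j)$ so that $W_j=T^{-p_0(a_j)}W'\cap U_{c(j)}$ is nonempty. For $i<j$ and $p\in\mathcal P$,
$$T^{p(s_i+a_j)}W_j\subseteq T^{p(s_i)}\,T^{p(s_i+a_j)-p(s_i)-p_0(a_j)}W'\subseteq T^{p(s_i)}W_{j-1}\subseteq W_i.$$
This proves (2) at step $j$.

The final sequence is still an $(r,V)$-chain. So there are $i<j$ with $c(i)=c(j)=c$ and $g=a(i,j]\in V$. We have $g\in P$, since $P$ is closed under addition. By (2), $g\in R(\mathcal P,U_c)$. Since $\Gamma$ is abelian and $U_c$ is a translate of $U$, this set equals $R(\mathcal P,U)$. Thus $R(\mathcal P,U)$ meets $V$. ∎

## 3. Hamming balls and majority votes

For $p=2$, a bound of the following kind is the consequence of Lovász's theorem on Kneser graphs used in [K, G1]. For odd $p$ the lemma is a variant of the Hamming ball theorem of [LWYZ]. Related uses of equivariant topology appear in [FS, Sa]. We need a radius independent of the dimension, so we include a proof.

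**Lemma 7.** Let $p$ be prime and $r,n\ge1$. The set of vectors in $(\mathbb Z/p)^n$ that differ from $(1,\dots,1)$ in at most $2rp^2$ coordinates is $r$-recurrent.

*Proof.* Put $m=rp$ and $\omega=e^{2\pi\mathrm i/p}$. For $z=(z_0,\dots,z_{m-1})$ in the unit sphere $S^{2m-1}\subseteq\mathbb C^m$, let
$$Q_z(t)=(t+\mathrm i)^m\sum_{h=0}^{m-1}z_ht^h.$$
The polynomial $Q_z^p$ vanishes to order at least $mp$ at $-\mathrm i$ and to order at most $(m-1)p$ at $\mathrm i$. So its coefficients are not all real. Therefore $Q_z(t)^p$ is real for fewer than $2mp=2rp^2$ real values of $t$.

Define $\kappa:\mathbb C\to\mathbb Z/p$ by $\kappa(0)=0$, and by $\kappa(w)=h$ when $\arg w\in[2\pi h/p,2\pi(h+1)/p)$. If $w^p\notin\mathbb R$, then $\kappa$ is constant near $w$ and near $\omega w$, and $\kappa(\omega w)=\kappa(w)+1$. Put
$$x(z)=\big(\kappa(Q_z(1)),\dots,\kappa(Q_z(n))\big).$$

Given an $r$-coloring of $(\mathbb Z/p)^n$, let $C_b$ be the closure of the set of $z$ for which $x(z)$ has color $b$. Discard any empty $C_b$. The remaining closed sets cover the sphere. Consider the continuous map
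$$z\longmapsto\Big(\operatorname{dist}(\omega^hz,C_b)-\frac1p\sum_{l\in\mathbb Z/p}\operatorname{dist}(\omega^lz,C_b)\Big)_{h,b}.$$
It takes values in the space of real arrays whose sum over $h\in\mathbb Z/p$ is zero for each $b$. This space has dimension at most $r(p-1)<2m$. Cyclically shifting $h$ acts freely on its unit sphere, and the map is equivariant. By Dold's theorem the map has a zero $z$.

Choose $b$ with $z\in C_b$. Then $\omega z\in C_b$ as well. Choose $z'$ close to $z$ and $z''$ close to $\omega z$ so that $x(z')$ and $x(z'')$ both have color $b$. If they are close enough, $x(z'')-x(z')$ equals $1$ in every coordinate $t$ with $Q_z(t)^p\notin\mathbb R$. ∎

A *seminorm* on an abelian group is a nonnegative, symmetric, subadditive function vanishing at $0$. For a compact abelian group $L$ with Haar probability measure $dx$, and a continuous $f:L\to[0,1]$, define
$$\|g\|_f=\sup_{x\in L}|f(x+g)-f(x)|,\qquad I_f(g)=\int_L|f(x+g)-f(x)|\,dx.$$
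Both are continuous seminorms. Let $\iota:L\to L^n$ denote the diagonal embedding.

**Lemma 8 (majority with a margin).** Let $K$ be $\mathbb T=\mathbb R/\mathbb Z$ or $\mathbb Z/p$, and let $L=K^D$. Let $f:L\to[0,1]$ be continuous, $C\in\mathbb N$, and $\eta>0$. For all large $n$ there is a continuous $F:L^n\to[0,1]$ such that:

1. $\|\iota(g)\|_F\le\|g\|_f$ for all $g\in L$;
2. $\|u\|_F\le\eta$ whenever $u\in L^n$ has at most $C$ nonzero entries;
3. $I_F(\iota(g))\ge I_f(g)-\eta$ for all $g\in L$.

*Proof.* We first define the *margin* of a vector $x\in K^n$ and, when the margin is positive, its *winner* in $K$.

* If $K=\mathbb Z/p$, count the occurrences of each value. The margin is the largest count minus the second largest, and the winner is the most frequent value.
* If $K=\mathbb T$, put $Z=\sum_je^{2\pi\mathrm ix_j}$. The margin is $|Z|$, and the winner is $(\arg Z)/2\pi$.

Regard $x\in L^n$ as $D$ vectors in $K^n$. Let $M(x)$ be the least of their margins. If $M(x)>0$, let $w(x)\in L$ be the vector of their winners. Then $M$ is continuous, $w$ is continuous on $\{M>0\}$, and
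$$M(x+\iota(g))=M(x),\qquad w(x+\iota(g))=w(x)+g.\tag{3}$$

Suppose $u$ has at most $C$ nonzero entries. Then $|M(x+u)-M(x)|\le2C$. If $M(x)>B>2C$, adding $u$ leaves each winner unchanged when $K=\mathbb Z/p$, and turns it through an angle of at most $\arcsin(2C/B)$ when $K=\mathbb T$. By uniform continuity of $f$, we can fix $B>\max(2C,4C/\eta)$, independent of $n$, such that for all such $u$
$$M(x)>B\ \Longrightarrow\ |f(w(x+u))-f(w(x))|\le\eta/2.\tag{4}$$

Let $\rho$ equal $0$ on $[0,B]$, equal $1$ on $[2B,\infty)$, and be linear in between. Set
$$F(x)=\rho(M(x))\,f(w(x)),$$
with $F=0$ where $M=0$. This function is continuous, and (3) gives assertion 1.

For assertion 2, if $M(x)$ and $M(x+u)$ are both at most $B$, then $F$ vanishes at both points. Otherwise, by symmetry, assume $M(x)>B$. Then (4) gives
$$|F(x+u)-F(x)|\le 2C/B+\eta/2\le\eta.$$

By (3), the image under $w$ of the measure $\rho(M(x))\,dx$ is translation invariant. It is therefore $\theta_n$ times Haar measure, where $\theta_n=\int\rho(M(x))\,dx$. Hence $I_F(\iota(g))=\theta_nI_f(g)$.

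Finally, the measure of $\{M<2B\}$ tends to $0$ as $n\to\infty$. This follows from the central limit theorem, applied to $Z$ when $K=\mathbb T$, and to the difference between the counts of two distinct values when $K=\mathbb Z/p$. So $\theta_n\to1$, which gives assertion 3. ∎

## 4. Construction of the topology

Let $G$ be a countably infinite abelian group. If $G$ has unbounded exponent, put $K=\mathbb T$. Otherwise, choose a prime $p$ with $G/pG$ infinite and put $K=\mathbb Z/p$. Such a prime exists: $aG/apG$ is a quotient of $G/pG$, so if every $G/pG$ were finite, then $G/NG$ would be finite for all $N\ge1$.

**Lemma 9.** For each $D$, the homomorphisms $G\to K^D$ with dense image are dense in $\operatorname{Hom}(G,K^D)$, in the topology of pointwise convergence.

*Proof.* Let $H$ be the compact group $\operatorname{Hom}(G,K)$. Identify the characters of $K$ with $\mathbb Z$ or $\mathbb Z/p$. For every nonzero character $a$, the group $aH$ is infinite. This is clear when $K=\mathbb Z/p$. When $K=\mathbb T$, finiteness of $aH$ would force $H$, and hence $G$, to have bounded exponent.

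The image of $(\chi_1,\dots,\chi_D)\in H^D$ fails to be dense exactly when $\sum a_i\chi_i=0$ for some nonzero character $(a_1,\dots,a_D)$ of $K^D$. Each such equation defines a closed subgroup of infinite index in $H^D$, which is nowhere dense. There are countably many equations, so Baire's theorem applies. ∎

Let $\sigma$ be the shift action on $[0,1]^G$, given by $(\sigma^gy)(h)=y(h+g)$.

**Proposition 10.** There is a seminorm $\|\cdot\|\le1$ on $G$, defining a group topology $\tau$, with the following properties.

1. The topology $\tau$ is chromatic.
2. The compact shift-invariant set
$$Y=\{y\in[0,1]^G:\ |y(g)-y(h)|\le\|g-h\|\text{ for all }g,h\}$$
carries an invariant probability measure $\mu$ with $\int|y(g_0)-y(0)|\,d\mu>0$ for some $g_0\in G$.
3. If $G=\mathbb Z$, then for all $d,N\ge1$ the set $\{(n,n^2,\dots,n^d):n\ge N\}$ is dense in $(\mathbb Z,\tau)^d$.

*Proof.* Put $\eta_j=2^{-j}$. We construct groups $L_j=K^{D_j}$, continuous functions $f_j:L_j\to[0,1]$, homomorphisms $\phi_j:G\to L_j$ with dense image, and finite sets $E_1\subseteq E_2\subseteq\cdots$ with union $G$. Write
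$$|g|_j=\|\phi_j(g)\|_{f_j},\qquad B_j=\{g\in E_{j+1}:|g|_{j+1}<\eta_j\}.$$

Start with $L_1=K$, $E_1=\{0\}$ and any $\phi_1$ with dense image. Choose $g_0$ and $f_1$ with $f_1(\phi_1(g_0))\ne f_1(0)$, and fix $c$ with $0<c<I_{f_1}(\phi_1(g_0))$. For each $j\geq1$ we arrange that:

* **(A)** $|g|_{j+1}\le|g|_j+\eta_j$ for all $g\in E_j$.
* **(B)** $I_{f_{j+1}}(\phi_{j+1}(g_0))>c$.
* **(C)** For each $a\in E_j$ there is a $(j,a+B_j)$-chain in $G$.
* **(D)** If $G=\mathbb Z$, then for all $a_1,\dots,a_j\in E_j$ there is $n\ge j$ with $n^i-a_i\in B_j$ for $1\le i\le j$.

*The inductive step.* Choose a prime $p$ and, for each $a\in E_j$, an element $t_a\in L_j$ with
$$pt_a=0,\qquad\|t_a-\phi_j(a)\|_{f_j}<\eta_j/3.$$
If $K$ is finite, take $p=|K|$ and $t_a=\phi_j(a)$. If $K=\mathbb T$, every sufficiently large prime works.

Apply Lemma 8 to $f_j$, with $C=2j^2p^2$ and
$$0<\eta<\min\big(\eta_j/3,\ I_{f_j}(\phi_j(g_0))-c\big).$$
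This gives an integer $m$ and a function $F$ on $L_j^m$. Set $L_{j+1}=L_j^m$, $f_{j+1}=F$ and $\psi=\iota\circ\phi_j$. Then $\|\psi(g)\|_F\le|g|_j$ for all $g$, and $I_F(\psi(g_0))>c$.

By Lemma 9, choose $\phi_{j+1}$ with dense image so close to $\psi$ that (B) holds and
$$\|\phi_{j+1}(g)-\psi(g)\|_F<\eta_j/3\qquad(g\in E_j).\tag{5}$$
This gives (A).

For $a\in E_j$, consider the open set
$$O_a=\{x\in L_{j+1}:\|x-\psi(a)\|_F<2\eta_j/3\}$$
and the homomorphism $(\mathbb Z/p)^m\to L_j^m$ given by $(v_i)\mapsto(v_it_a)$. It sends a vector within Hamming distance $C$ of $(1,\dots,1)$ to $\iota(t_a)+u$, where $u$ has at most $C$ nonzero entries. By Lemma 8, this point lies in $O_a$. By Lemma 7, $O_a$ is therefore $j^2$-recurrent.

Lemma 5 now gives a $(j,O_a)$-chain and lets us move its entries, one at a time, into $\phi_{j+1}(G)$. Lift the entries to $G$. By (5), we obtain a chain for the set $\{g:|g-a|_{j+1}<\eta_j\}$. It involves only finitely many sums, so (C) holds once $E_{j+1}$ is large enough.

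If $G=\mathbb Z$, put $\alpha=\phi_{j+1}(1)$. The image of $\phi_{j+1}$ is dense, so $1$ and the coordinates of $\alpha$ are rationally independent. By Weyl's theorem, $\{(n\alpha,n^2\alpha,\dots,n^j\alpha):n\ge j\}$ is dense in $L_{j+1}^j$. So (D) also holds once $E_{j+1}$ is large enough. Finally, include in $E_{j+1}$ the $j$-th element of a fixed enumeration of $G$.

*The limit.* Put $\|g\|=\limsup_j|g|_j$. This is a seminorm bounded by $1$. By (A),
$$\|g\|\le\eta_j+\sum_{l>j}\eta_l=2\eta_j\qquad(g\in B_j).$$
So every neighborhood of a point $a$ contains $a+B_j$ for all large $j$. Assertion 1 follows from (C) and Lemma 5, and assertion 3 follows from (D).

Let $\mu_j$ be the distribution of the random function $g\mapsto f_j(x+\phi_j(g))$, where $x$ is Haar distributed in $L_j$. This is a shift-invariant measure on $[0,1]^G$. Let $\mu$ be a weak* limit of a subsequence.

Fix $g,h\in G$ and $\varepsilon>0$. The closed set $\{y:|y(g)-y(h)|\le\|g-h\|+\varepsilon\}$ has full $\mu_j$-measure for all large $j$, and hence full $\mu$-measure. Thus $\mu(Y)=1$. By (B), $\int|y(g_0)-y(0)|\,d\mu\ge c$. ∎

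### Proof of Theorem 3

The set $\{y\in Y:y(g_0)\ne y(0)\}$ has positive measure. It is covered by the countably many open sets
$$D=\{y\in Y:\ |y(0)-b|<\theta,\ |y(g_0)-b|>2\theta\}\qquad(b,\theta\in\mathbb Q,\ \theta>0).$$
Fix one with $\mu(D)>0$. If $y\in D$ and $\|s-g_0\|<\theta$, then $|y(s)-b|>\theta$, so $\sigma^sy\notin D$. Therefore
$$D\cap\sigma^{-s}D=\varnothing\quad\text{whenever }\|s-g_0\|<\theta.\tag{6}$$
So $S=\{s:\|s-g_0\|<\theta\}$ satisfies assertion 1.

Every translate of $S$ is nonempty and open. It therefore meets the dense set given by Theorem 6 with $P=G$. To see that the intersection is infinite, it suffices to show that points are nowhere dense.

The closure of a point is a coset of the subgroup $G_0=\{g:\|g\|=0\}$. By Proposition 10(2), $g_0\notin G_0$. We can 3-color $G/G_0$ so that adding $g_0$ always changes the color. Hence $g_0+G_0$ is not recurrent, and so has empty interior. By invariance, every coset of $G_0$ has empty interior. ∎

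## 5. Polynomial values

This section provides the polynomial $q$ in Theorem 1(a). The first lemma is an analogue of the standard fact that extreme amenability is preserved by extensions.

**Lemma 11.** Let $M$ be an abelian group with an invariant topology, and let $M_0$ be a subgroup. If the subspace topology on $M_0$ and the quotient topology on $M/M_0$ are chromatic, then so is the topology on $M$.

*Proof.* Let $T$ be a minimal action of $M$ on a compact Hausdorff space $X$. For a nonempty open $U\subseteq X$, put $N(U)=\{g:U\cap T^{-g}U\ne\varnothing\}$. By (1), it suffices to show that $N(U)$ is dense.

For $x\in X$, finitely many translates of $B=\{g:T^gx\in U\}$ cover $M$, and $B-B\subseteq N(U)$. These translates give a finite coloring of $M_0$, and their images give a finite coloring of $M/M_0$. It follows, for every nonempty open $U$, that $N(U)\cap M_0$ is dense in $M_0$ and that $N(U)$ has dense image in $M/M_0$.

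Let $V\subseteq M$ be nonempty and open. Its image in $M/M_0$ is open, so there is $g\in N(U)\cap(V+M_0)$. Put $W=U\cap T^{-g}U$. The set $(V-g)\cap M_0$ is nonempty and open in $M_0$, so it contains some $h\in N(W)$. Choose $y\in W$ with $T^hy\in W$. Then $y\in U$ and $T^{g+h}y\in U$. Thus $g+h\in V\cap N(U)$. ∎

From now on $G=\mathbb Z$, and $\tau$ is the topology of Proposition 10. Let $\tau_d$ be the topology on $\mathbb Z$ pulled back from $(\mathbb Z,\tau)^d$ by the map $\gamma(n)=(n,n^2,\dots,n^d)$.

**Lemma 12.** The topology $\tau_d$ is invariant and chromatic, and each set $\{n:n\ge N\}$ is $\tau_d$-dense.

*Proof.* The density assertion follows from Proposition 10(3). Let $M_d$ be $\mathbb Z^d$ with the product topology and the operation
$$(u*v)_a=\sum_{b=0}^a\binom ab u_bv_{a-b}\qquad(1\le a\le d),\qquad u_0=v_0=1.$$
This is multiplication of the series $1+\sum_{a=1}^du_at^a/a!$ modulo $t^{d+1}$. Inverses can be found recursively in integers, so $M_d$ is an abelian group. Its translations are affine maps with integer coefficients. They are continuous because $\tau$ is a group topology, so the topology of $M_d$ is invariant.

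We have $M_1=(\mathbb Z,\tau)$. Forgetting the last coordinate is a continuous, open, surjective homomorphism $M_d\to M_{d-1}$, whose kernel is a copy of $(\mathbb Z,\tau)$. By Lemma 11 and induction, the topology of $M_d$ is chromatic.

By the binomial theorem, $\gamma:\mathbb Z\to M_d$ is a homomorphism. So $\tau_d$ is invariant. Let $V\subseteq M_d$ be nonempty and open. Since $\gamma(\mathbb Z)$ is dense, Lemma 5 gives, for every $r$, an $(r,V)$-chain with entries in $\gamma(\mathbb Z)$. Its preimage is an $(r,\gamma^{-1}V)$-chain. Hence $\gamma^{-1}V$ is recurrent. ∎

## 6. Proof of Theorem 1

### The set $S$ and property (a)

A *task* consists of polynomials $q,p_1,\dots,p_k$ as in (a), for some $k$ and $\ell$, together with positive integers $r$ and $N$. There are countably many tasks. A set $F\subseteq\mathbb N$ *solves* the task if every $r$-coloring of $\mathbb Z^\ell$ has a monochromatic set $\{x,x+p_1(n),\dots,x+p_k(n)\}$ with $n\ge N$ and $q(n)\in F$.

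We claim that every task is solved by a finite subset of $V\cap\mathbb N$, for any nonempty $\tau$-open set $V$.

Write $q(t)=c_0+c_1t+\dots+c_dt^d$ with $c_d>0$. Increasing $N$, we may assume $q(n)>0$ for $n\ge N$. The set $V-c_0$ is recurrent, so coloring by residues shows that it contains a multiple of $c_d$. Thus
$$\{u\in\mathbb Z^d:c_0+c_1u_1+\dots+c_du_d\in V\}$$
is nonempty and open. Since $\gamma(\mathbb Z)$ is dense, $q^{-1}(V)$ is a nonempty $\tau_d$-open set.

By Lemma 12, we may apply Theorem 6 to $(\mathbb Z,\tau_d)$ with $P=\{n:n\ge N\}$. It shows that $V\cap\mathbb N$ solves the task. By compactness of the space of $r$-colorings, some finite subset also does. This proves the claim.

Enumerate the tasks. Choose a finite set
$$F_j\subseteq\{s\in\mathbb N:\|s-1\|<1/j\}$$
that solves the $j$-th task, and put $S=\bigcup_jF_j$. Then $S$ satisfies (a). Since each $F_j$ is finite,
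$$\|s-1\|\to0\qquad\text{as }s\to\infty\text{ in }S.\tag{7}$$

### Property (b)

Write $\sigma=\sigma^1$. By the ergodic decomposition, we may assume that the measure $\mu$ of Proposition 10(2) is ergodic.

Each subgroup $m\mathbb Z$ with $m\ge1$ meets every recurrent set, so it is $\tau$-dense. Every $y\in Y$ is $\tau$-continuous. Hence every periodic point of $Y$ is a constant function. Since $\int|y(g_0)-y(0)|\,d\mu>0$, the ergodic measure $\mu$ is not carried by a periodic orbit. It is therefore aperiodic.

Fix $k\ge2$ and $\varepsilon>0$. By Rokhlin's lemma there is a Borel set $B$ such that $B,\sigma B,\dots,\sigma^{k-1}B$ are disjoint and their union has measure greater than $1-\varepsilon$. By regularity of $\mu$, choose a compact set
$$Q\subseteq B\cup\sigma B\cup\dots\cup\sigma^{k-2}B\qquad\text{with}\qquad\mu(Q)>1-\tfrac1k-\varepsilon.$$
Every point of $Q$ enters $\sigma^{k-1}B$ within $k-1$ steps. Hence
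$$Q\cap\sigma^{-1}Q\cap\dots\cap\sigma^{-(k-1)}Q=\varnothing.\tag{8}$$

We claim that
$$Q\cap\sigma^{-s}Q\cap\dots\cap\sigma^{-(k-1)s}Q=\varnothing\quad\text{for all but finitely many }s\in S.\tag{9}$$
Otherwise there are $s_j\to\infty$ in $S$ and $y_j\in Y$ with $\sigma^{is_j}y_j\in Q$ for $0\le i<k$. Pass to a subsequence with $y_j\to y$. By the definition of $Y$ and (7),
$$\sup_{h\in\mathbb Z}\big|(\sigma^{is_j}y_j)(h)-(\sigma^iy_j)(h)\big|\le i\,\|s_j-1\|\to0.$$
So $\sigma^{is_j}y_j\to\sigma^iy$. Since $Q$ is closed, $\sigma^iy\in Q$ for $0\le i<k$. This contradicts (8).

By Birkhoff's ergodic theorem there is $y\in Y$ such that $A=\{n\in\mathbb N:\sigma^ny\in Q\}$ has natural density $\mu(Q)$. By (9), only finitely many $s\in S$ are differences of $k$-term progressions in $A$. ∎

## 7. Proof of Theorem 4

Keep the seminorm on $\mathbb Z$ and the ergodic measure $\mu$. The function $x(n)=\|n\|$ belongs to $Y$. Let $X$ be its orbit closure. The orbit map $n\mapsto\sigma^nx$ is $\tau$-continuous.

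*The system $(X,\sigma)$ is scattering.* Let $(Z,T)$ be minimal, and let $U,U'\subseteq X$ and $W,W'\subseteq Z$ be nonempty and open. Choose $a$ with $\sigma^ax\in U$. Then
$$V=\{n:\sigma^{a+n}x\in U'\}$$
is nonempty and $\tau$-open. Choose $b\in\mathbb Z$ with $W_0=W\cap T^{-b}W'\ne\varnothing$.

By Theorem 6 with $P=\{m:m>|b|\}$, there is $m\in(V-b)\cap P$ with $W_0\cap T^{-m}W_0\ne\varnothing$. Then $n=m+b$ is positive, $U\cap\sigma^{-n}U'\ne\varnothing$, and $W\cap T^{-n}W'\ne\varnothing$. So $X\times Z$ is transitive.

*The system $(X,\sigma)$ is not strongly scattering.* Let $Z=\operatorname{supp}\mu$. Since $\mu$ is ergodic, $(Z,\sigma)$ is transitive, and it carries an invariant measure of full support. Choose $D$ and $\theta$ as in (6), for this $\mu$. Then $D\cap Z$ is nonempty and open in $Z$. Let $U=\{y\in X:y(0)<\theta/2\}$, an open set containing $x$.

Suppose $U\cap\sigma^{-n}(\sigma^{g_0}U)\ne\varnothing$. This open set contains some $\sigma^ax$. Then $\|a\|<\theta/2$ and $\|a+n-g_0\|<\theta/2$, so $\|n-g_0\|<\theta$. By (6), $D\cap\sigma^{-n}D=\varnothing$.

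Thus no iterate of $U\times(D\cap Z)$ meets $\sigma^{g_0}U\times(D\cap Z)$, and $X\times Z$ is not transitive. ∎

## References

[AF] R. Alweiss and S. Farhangi, *2-large sets and nil-Bohr recurrence: a disproof of the 2-large is large conjecture*, arXiv:2610.16605.

[BL] V. Bergelson and A. Leibman, *Polynomial extensions of van der Waerden's and Szemerédi's theorems*, J. Amer. Math. Soc. 9 (1996).

[BHM] F. Blanchard, B. Host and A. Maass, *Topological complexity*, Ergodic Theory Dynam. Systems 20 (2000).

[BPT] A. Błaszczyk, S. Plewik and S. Turek, *Topological multidimensional van der Waerden theorem*, Comment. Math. Univ. Carolin. 30 (1989).

[BGL] T. C. Brown, R. L. Graham and B. M. Landman, *On the set of common differences in van der Waerden's theorem on arithmetic progressions*, Canad. Math. Bull. 42 (1999).

[D] A. Dold, *Simple proofs of some Borsuk–Ulam results*, Contemp. Math. 19 (1983).

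[FS] I. Farah and S. Solecki, *Extreme amenability of $L_0$, a Ramsey theorem, and Lévy groups*, J. Funct. Anal. 255 (2008).

[F] A. H. Forrest, *Recurrence in dynamical systems: a combinatorial approach*, Ph.D. thesis, Ohio State University, 1990.

[G1] J. T. Griesmer, *Single recurrence in abelian groups*, arXiv:1701.00465.

[G2] J. T. Griesmer, *Separating Bohr denseness from measurable recurrence*, Discrete Analysis (2021).

[G3] J. T. Griesmer, *Separating topological recurrence from measurable recurrence: exposition and extension of Kriz's example*, arXiv:2108.01642.

[HKM] B. Host, B. Kra and A. Maass, *Variations on topological recurrence*, arXiv:1408.2728.

[HY] W. Huang and X. Ye, *Topological complexity, return times and weak disjointness*, Ergodic Theory Dynam. Systems 24 (2004).

[K] I. Kříž, *Large independent sets in shift-invariant graphs: solution of Bergelson's problem*, Graphs Combin. 3 (1987).

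[LWYZ] H. Liu, Z. Wu, N. Yang and S. Zhang, *Chromatic thresholds for linear equations and recurrence*, arXiv:2603.05490.

[Sa] M. Sabok, *Extreme amenability of abelian $L_0$ groups*, J. Funct. Anal. 263 (2012).
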